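\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\II}{\mathbb{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mby}{\mathfrak{m}_{_{BY}}}
\newcommand{\Ewy}{E_{_{WY}}}
\newcommand{\dvo}{\,dv_{\sigma_0}}
\newcommand{\dvg}{\,dv_{\gamma}}

\begin{document}

\title[Local minimality of the Brown-York mass]{A short proof of the local minimality of the Brown-York mass on large and small spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
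Miao and Tam showed that the Brown-York mass is a strict local minimum of the Wang-Yau quasi-local energy on nearly round surfaces in an asymptotically flat $3$-manifold of positive mass, and on small geodesic spheres about a suitably curved point of a $3$-manifold of nonnegative scalar curvature. We prove both theorems at once by completing a square. The key step is to multiply the coordinate functions by the solution of a Poisson equation on the round sphere. The argument also gives the leading term of the best constant in the positivity of the second variation.
\end{abstract}

\maketitle

\section{Introduction}

The quasi-local energy of Wang and Yau \cite{WY1,WY2} compares a spacelike $2$-sphere $\Sigma$ in a spacetime with an isometric copy of it in $\R^{3,1}$. The copy is specified by its time function $\tau$, and we write the energy as $\Ewy(\Sigma,\tau)$. Minimizing over admissible $\tau$ gives the Wang-Yau mass. Assume that $\Sigma$ bounds a time-symmetric hypersurface, that its mean curvature $H$ there is positive, and that its metric $\gamma$ has positive Gaussian curvature. Then $\tau=0$ is a critical point, and the critical value is the Brown-York mass \cite{BY}
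\[
\mby(\Sigma)=\frac1{8\pi}\int_\Sigma (H_0-H)\dvg .
\]
Here $H_0$ is the trace of the second fundamental form $\II_0$ of the convex surface in $\R^3$ isometric to $(\Sigma,\gamma)$.

The purpose of this paper is to give a simpler proof of the two main theorems of Miao and Tam \cite{MT} on this critical point.

\begin{thm}[\cite{MT}]\label{thm-large}
Consider an end, with positive ADM mass, of an asymptotically flat $3$-manifold. Let $\{\Sigma_r\}$ be the coordinate spheres of an admissible chart, or any other family of nearly round surfaces in this end. Then $\mby(\Sigma_r)$ is a strict local minimum of $\Ewy(\Sigma_r,\cdot)$ for all large $r$.
\end{thm}

\begin{thm}[\cite{MT}]\label{thm-small}
Let $\{S_r\}$ be the geodesic spheres about a point $p$ of a Riemannian $3$-manifold with scalar curvature $R\ge0$. Assume
\begin{equation}\label{eq-hyp}
\lim_{r\to0}r^{-5}\mby(S_r)\in(0,\infty].
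\end{equation}
Then $\mby(S_r)$ is a strict local minimum of $\Ewy(S_r,\cdot)$ for all small $r$.
\end{thm}

Both theorems concern the quadratic form
\[
F_{\gamma,H}(\eta)=\int_\Sigma\left[\frac{(\Delta\eta)^2}{H}+(H_0-H)|\nabla\eta|^2-\II_0(\nabla\eta,\nabla\eta)\right]\dvg
\]
and the sign of
\[
\beta(\Sigma)=\beta(\gamma,H)=\inf\left\{\frac{F_{\gamma,H}(\eta)}{\int_\Sigma(\Delta\eta)^2\dvg}\ :\ \eta\in W^{2,2}(\Sigma)\text{ nonconstant}\right\}.
\]
The link is an earlier result of Miao, Tam and Xie, which is also the starting point of \cite{MT}.

\begin{thm}[{\cite[Proposition 2.1 and Theorem 2.1]{MTX}}]\label{thm-MTX}
For $\Sigma$ as above, $\frac1{8\pi}F_{\gamma,H}$ is the second variation of $\Ewy(\Sigma,\cdot)$ at $0$. If $\beta(\Sigma)>0$ and $0<\alpha<1$, there are $c,\epsilon>0$ such that
\[
\Ewy(\Sigma,\tau)\ge\mby(\Sigma)+c\int_\Sigma(\Delta\tau)^2\dvg
\]
for all smooth $\tau$ with $\|\tau\|_{C^{3,\alpha}}<\epsilon$.
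\end{thm}

This inequality is what we mean by a strict local minimum. (The dominant energy condition is a standing assumption in \cite{MTX}. It plays no part in the proof of Theorem \ref{thm-MTX}, which is a Taylor expansion in $\tau$.)

The problem is thus to show that $\beta>0$. Under a pointwise inequality between $H$ and $H_0$, local minimality was proved in \cite{MTX}, and Chen, Wang and Yau \cite{CWY2} extended this to other critical points. They also studied minimizing power series solutions at infinity \cite{CWY1} and on small cuts of a light cone \cite{CWY3}. In Theorems \ref{thm-large} and \ref{thm-small} the function $H_0-H$ may change sign, and the only proof we know of is the original one. It starts from the inequality $F_{\gamma,H_0}\ge0$ of \cite{MTX}, a consequence of Reilly's formula, makes it uniformly coercive modulo linear functions by a compactness argument, and perturbs. This does not reach the case $R(p)=0$, $\Ric(p)\ne0$. For that case \cite{MT} uses a second compactness argument and minimizes a limiting functional, using cubic spherical harmonics and integrals of polynomials of degree six.

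Our proof runs as follows. After rescaling, the surface is close to the unit sphere $\mS^2$, and in every case there is a small parameter $t$ with
\[
H_0-H=t\Delta_0\psi+o(t),\qquad \int_\Sigma(H_0-H)\dvg=\mu t^2+o(t^2),
\]
where $\Delta_0$ is the round Laplacian. On the round sphere, with $H=2$, the kernel of the form consists of the affine functions. We correct each linear function $\ell$ by adding $t\psi\ell$. The cross terms in $F_{\gamma,H}$ then cancel to leading order, and one reads off
\[
t^{-2}\beta\longrightarrow\frac3{16\pi}\left(\mu-\int_{\mS^2}|\nabla_0\psi|^2\dvo\right).
\]
The derivation uses only integration by parts and the spectrum of $\mS^2$. Reilly's formula, both compactness arguments and the degree six integrals disappear, and no result of \cite{MT} is used. We apply the formula to the same known asymptotics of large and small spheres \cite{FST,SWW} as \cite{MT} does.

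Several ingredients have earlier sources. Separating the linear functions from the rest, and scaling the rest by the size of $H_0-H$, are ideas from \cite{MT}. When $\psi$ is a quadratic spherical harmonic, the minimizer computed in \cite[Proposition 5.1]{MT} is $\psi\ell$ up to a linear function. The new observation is that $\psi\ell$ completes the square for \emph{every} $\psi$, because of the classical Rellich-Pohozaev identity (cf.\ \cite{P}) for the conformal vector field $\nabla_0\ell$.

Section \ref{sect-prelim} contains two identities, and Section \ref{sect-criterion} combines them into the limit formula. Theorems \ref{thm-large} and \ref{thm-small} are deduced in Sections \ref{sect-large} and \ref{sect-small}. Section \ref{sect-examples} recovers the examples of \cite{MT} in which positivity fails.

\section{Preliminaries}\label{sect-prelim}

Let $\gamma$ be a smooth metric of positive Gaussian curvature on a $2$-sphere $\Sigma$, and let $X:(\Sigma,\gamma)\to\R^3$ be an isometric embedding with outward unit normal $\nu_0$. For a smooth function $H>0$, put $h=H_0-H$. Replacing $(\gamma,H)$ by $(c^2\gamma,c^{-1}H)$, with $c>0$ constant, multiplies both $\beta$ and $\int_\Sigma h\dvg$ by $c$.

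The case $v=0$ of the first lemma appears in the proof of \cite[Proposition 3.2]{MTX}.

\begin{lemma}\label{lem-exact}
Let $a\in\R^3$, $u=\la a,X\ra$ and $n=\la a,\nu_0\ra$. For all $v\in W^{2,2}(\Sigma)$,
\begin{multline*}
F_{\gamma,H}(u+v)=|a|^2\int_\Sigma h\dvg\\
+\int_\Sigma\left[\frac{(\Delta v-hn)^2}{H}+2h\la\nabla u,\nabla v\ra+h|\nabla v|^2-\II_0(\nabla v,\nabla v)\right]\dvg .
\end{multline*}
\end{lemma}

\begin{proof}
We have $\Delta u=-H_0n$ and $dn=\II_0(\nabla u,\cdot)$. Hence $\Delta(u+v)=(\Delta v-hn)-Hn$, and
\[
\frac{(\Delta(u+v))^2}{H}=\frac{(\Delta v-hn)^2}{H}+hn^2+\left(H_0n^2-2n\Delta v\right).
\]
In $F_{\gamma,H}(u+v)$, the last bracket cancels against
\[
\int_\Sigma\II_0(\nabla u,\nabla u+2\nabla v)\dvg=-\int_\Sigma n\,\Delta(u+2v)\dvg=\int_\Sigma\left(H_0n^2-2n\Delta v\right)\dvg .
\]
It remains to expand $h|\nabla(u+v)|^2$ and use $n^2+|\nabla u|^2=|a|^2$.
\end{proof}

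Now let $x:\mS^2\to\R^3$ be the inclusion of the unit sphere, with metric $\sigma_0$, gradient $\nabla_0$ and Laplacian $\Delta_0$. We write $\|\cdot\|$ for the norm of $W^{2,2}(\mS^2,\sigma_0)$ and $\cL$ for the span of $1,x_1,x_2,x_3$. Orthogonality always refers to $L^2(\mS^2,\sigma_0)$. The form $F_0=F_{\sigma_0,2}$ and its symmetric bilinear form are
\begin{align*}
F_0(v)&=\int_{\mS^2}\left[\tfrac12(\Delta_0v)^2-|\nabla_0v|^2\right]\dvo,\\
Q_0(w,v)&=\frac12\int_{\mS^2}(\Delta_0w+2w)\,\Delta_0v\dvo .
\end{align*}
The eigenvalues of $-\Delta_0$ on $\cL^\perp$ are at least $6$. With the $L^2$ estimate for $\Delta_0$, this gives an absolute constant $c_0>0$ such that
\begin{equation}\label{eq-gap}
F_0(w)\ge\frac13\int_{\mS^2}(\Delta_0w)^2\dvo\ge c_0\|w\|^2\qquad\text{for } w\perp\cL .
\end{equation}

The second lemma completes the square. Theorem \ref{thm-large} needs only its trivial case $\psi=0$.

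\begin{lemma}\label{lem-square}
Let $\psi\in C^\infty(\mS^2)$, $f=\Delta_0\psi$ and $\ell=\la a,x\ra$. For all $v\in W^{2,2}(\mS^2)$,
\begin{multline}\label{eq-square}
\int_{\mS^2}\left[\tfrac12(\Delta_0v-f\ell)^2+2f\la\nabla_0\ell,\nabla_0v\ra-|\nabla_0v|^2\right]\dvo\\
=F_0(v-\psi\ell)-|a|^2\int_{\mS^2}|\nabla_0\psi|^2\dvo .
\end{multline}
\end{lemma}

\begin{proof}
In this proof we omit the area element and the subscripts on $\nabla_0$ and $\Delta_0$. Since $\nabla^2\ell=-\ell\sigma_0$, the vector field
\[
\la\nabla\ell,\nabla\psi\ra\nabla v+\la\nabla\ell,\nabla v\ra\nabla\psi-\la\nabla\psi,\nabla v\ra\nabla\ell
\]
has divergence $\la\nabla\ell,\nabla\psi\ra\Delta v+f\la\nabla\ell,\nabla v\ra$. This function therefore has integral zero, which is the Rellich-Pohozaev identity. Combining it with
\begin{equation}\label{eq-product}
\Delta(\psi\ell)+2\psi\ell=f\ell+2\la\nabla\ell,\nabla\psi\ra,
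\end{equation}
we obtain
\begin{equation}\label{eq-cross}
Q_0(\psi\ell,v)=\int f\left[\tfrac12\ell\Delta v-\la\nabla\ell,\nabla v\ra\right].
\end{equation}
So the left side of \eqref{eq-square} equals
\[
F_0(v)-2Q_0(\psi\ell,v)+\frac12\int f^2\ell^2=F_0(v-\psi\ell)-F_0(\psi\ell)+\frac12\int f^2\ell^2 .
\]
Finally, put $v=\psi\ell$ in \eqref{eq-cross}. By \eqref{eq-product} and $\ell^2+|\nabla\ell|^2=|a|^2$,
\[
F_0(\psi\ell)=\int f\left[\tfrac12f\ell^2-\psi\ell^2-\psi|\nabla\ell|^2\right]=\frac12\int f^2\ell^2+|a|^2\int|\nabla\psi|^2 .\qedhere
\]
\end{proof}

\section{A criterion for the positivity of $F_{\gamma,H}$}\label{sect-criterion}

\begin{prop}\label{prop-main}
Let $X_k:\mS^2\to\R^3$ be smooth embeddings converging to $x$ in $C^2$, with induced metrics $\gamma_k$ and mean curvatures $H_{0,k}$. Let $H_k>0$ be smooth functions and $h_k=H_{0,k}-H_k$. Suppose there are positive numbers $t_k\to0$, a number $\mu$ and a function $\psi\in C^\infty(\mS^2)$ such that
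\begin{equation}\label{eq-assume}
t_k^{-2}\int_{\mS^2}h_k\,dv_{\gamma_k}\to\mu,\qquad t_k^{-1}h_k\to\Delta_0\psi\ \text{ uniformly}.
\end{equation}
Then
\[
\lim_{k\to\infty}t_k^{-2}\beta(\gamma_k,H_k)=\frac{3\kappa}{16\pi},\qquad\text{where }\ \kappa=\mu-\int_{\mS^2}|\nabla_0\psi|^2\dvo .
\]
\end{prop}

\begin{proof}
We drop the index $k$. Each $o(1)$ below tends to zero as $k\to\infty$ uniformly in the test function $\eta$.

The orthogonal projections onto $\cL$ of $1$ and of the three components of $X+t\psi x$ converge to $1,x_1,x_2,x_3$. For large $k$ they form a basis of $\cL$, so every $\eta\in W^{2,2}(\mS^2)$ can be written uniquely as
\[
\eta=a_0+\la a,X\ra+tv,\qquad v=\psi\ell+w,
\]
with $a_0\in\R$, $a\in\R^3$, $\ell=\la a,x\ra$ and $w\perp\cL$. Note that $\|v\|\le C|a|+\|w\|$, where $C$ depends only on $\psi$. The constant $a_0$ does not affect $F_{\gamma,H}$, and Lemma \ref{lem-exact} gives
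\begin{multline*}
t^{-2}F_{\gamma,H}(\eta)=|a|^2\,t^{-2}\int_{\mS^2}h\dvg\\
+\int_{\mS^2}\left[\frac{(\Delta v-t^{-1}hn)^2}{H}+2t^{-1}h\la\nabla u,\nabla v\ra+h|\nabla v|^2-\II_0(\nabla v,\nabla v)\right]\dvg .
\end{multline*}

Since $X\to x$ in $C^2$ and $h\to0$ uniformly, we have $\gamma\to\sigma_0$ in $C^1$, and $\nu_0\to x$, $\II_0\to\sigma_0$, $H\to2$ uniformly. The last integrand, with its area element, is a quadratic form in $(a,\nabla_0v,\nabla_0^2v)$. By these limits and \eqref{eq-assume}, its coefficients converge uniformly to those of the integrand on the left of \eqref{eq-square}. Thus Lemma \ref{lem-square} yields
\begin{equation}\label{eq-diagonal}
t^{-2}F_{\gamma,H}(\eta)=\kappa|a|^2+F_0(w)+o(1)\left(|a|^2+\|w\|^2\right).
\end{equation}
Also $\Delta\eta=-H_0n+t\Delta v$ and $\int_{\mS^2}\ell^2\dvo=\frac{4\pi}3|a|^2$, so
\begin{equation}\label{eq-denominator}
\int_{\mS^2}(\Delta\eta)^2\dvg=\frac{16\pi}3|a|^2+o(1)\left(|a|^2+\|w\|^2\right).
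\end{equation}

Fix any real number $c<\frac{3\kappa}{16\pi}$. By \eqref{eq-gap}, \eqref{eq-diagonal} and \eqref{eq-denominator},
\[
t^{-2}F_{\gamma,H}(\eta)-c\int_{\mS^2}(\Delta\eta)^2\dvg\ge\left(\kappa-\tfrac{16\pi}3c-o(1)\right)|a|^2+\left(c_0-o(1)\right)\|w\|^2 .
\]
For large $k$ the right side is nonnegative for all $\eta$, so $t^{-2}\beta\ge c$. Conversely, the choice $|a|=1$, $w=0$ shows that $t^{-2}\beta\le\frac{3\kappa}{16\pi}+o(1)$.
\end{proof}

As the sequence is arbitrary, the proposition applies equally to families indexed by a real parameter.

\section{Nearly round surfaces in AF manifolds}\label{sect-large}

We use the conventions of \cite{FST,SWW}. Everything in this section takes place in a single end.

\begin{df}
An end of $(M^3,g)$ is asymptotically flat (AF) of order $q>\frac12$ if it has a chart $z$ onto the exterior of a ball in $\R^3$, called admissible, in which
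\[
\partial^k(g_{ij}-\delta_{ij})=O(|z|^{-q-k}),\qquad 0\le k\le3 .
\]
\end{df}

We may decrease $q$ so that $q\le1$. As usual the scalar curvature is taken to be integrable, so that the ADM mass $\m$ is defined.

\begin{df}[\cite{SWW}]
Let $\{\Sigma_r\}$ be topological spheres surrounding the inner boundary of the end, where $r\to\infty$ is the distance from $\Sigma_r$ to a fixed point. The family is nearly round if $\Sigma_r$ lies within distance $O(r)$ of that point, has diameter $O(r)$ and area $O(r^2)$, and the trace-free part of its second fundamental form $A$ obeys $|\mathring A|+r|\nabla\mathring A|=O(r^{-1-q})$.
\end{df}

Coordinate spheres of an admissible chart are nearly round \cite[Example 2.2]{SWW}. Let $\gamma_r$ and $H_r$ be the metric and mean curvature of $\Sigma_r$. We need three facts proved by Shi, Wang and Wu.
\begin{enumerate}
\item[(A)] There are numbers $\rho=\rho(r)$, with $\rho/r$ bounded above and away from zero, such that $|A-\rho^{-1}\gamma_r|+r|\nabla A|=O(r^{-1-q})$ \cite[proof of Lemma 2.5]{SWW}.
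\item[(B)] If the Gaussian curvature $K$ of a metric on a $2$-sphere is sufficiently close to $1$ in $C^1$, then, after a suitable identification with $\mS^2$, the metric has an isometric embedding $X$ with $\|X-x\|_{C^2}\le C\|K-1\|_{C^1}$ \cite[Theorem 3]{SWW}.
\item[(C)] $\mby(\Sigma_r)\to\m$ as $r\to\infty$ \cite[Theorem 1]{SWW}.
\end{enumerate}

\begin{thm}\label{thm-large-limit}
For nearly round surfaces in an AF end of ADM mass $\m$,
\[
\lim_{r\to\infty}\beta(\Sigma_r)=\frac32\,\m .
\]
\end{thm}

\begin{proof}
Consider the rescaled pair $(\sigma_r,\rho H_r)$, where $\sigma_r=\rho^{-2}\gamma_r$. By (A), $\rho H_r=2+O(r^{-q})$. By (A), the Gauss equation and the decay of $g$, the curvature of $\sigma_r$ is $1+O(r^{-q})$ in $C^1$. So (B) provides isometric embeddings $X_r$ of $\sigma_r$ with $\|X_r-x\|_{C^2}=O(r^{-q})$. The function $h_r$ of the rescaled pair thus satisfies
\[
h_r=O(r^{-q}),\qquad \rho\int_{\mS^2}h_r\,dv_{\sigma_r}=8\pi\mby(\Sigma_r)\to8\pi\m ,
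\]
where we used (C). As $q>\frac12$, Proposition \ref{prop-main} applies with $t=\rho^{-1/2}$, $\psi=0$ and $\mu=8\pi\m$. It gives $\beta(\Sigma_r)=\rho\,\beta(\sigma_r,\rho H_r)\to\frac32\m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
Since $\m>0$, we have $\beta(\Sigma_r)>0$ for large $r$. Apply Theorem \ref{thm-MTX}.
\end{proof}

\section{Small geodesic spheres}\label{sect-small}

Let $S_r$ be the geodesic sphere of radius $r$ about a point $p$ of $(M^3,g)$, with metric $\gamma_r$ and mean curvature $H_r$. In this section $R$, $\Ric$ and $\Delta_gR$ are evaluated at $p$. Fan, Shi and Tam \cite[Theorem 3.1]{FST} proved
\begin{equation}\label{eq-FST}
\mby(S_r)=\frac{R}{12}r^3+\frac{24|\Ric|^2-13R^2+12\Delta_gR}{1440}r^5+O(r^6).
\end{equation}

\begin{thm}\label{thm-small-limit}
At any point $p$ of a Riemannian $3$-manifold:
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{r\to0}r^{-3}\beta(S_r)=\frac R8$;
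\item[(b)] if $R=0$, then $\displaystyle\lim_{r\to0}r^{-5}\beta(S_r)=\frac{|\Ric|^2}{120}+\frac{\Delta_gR}{80}$.
\end{enumerate}
\end{thm}

\begin{proof}
Identify $S_r$ with $\mS^2\subset T_pM$ by $x\mapsto\exp_p(rx)$, and put $\sigma_r=r^{-2}\gamma_r$. Let $h_r$ be the function $h$ of the pair $(\sigma_r,rH_r)$. By scaling,
\[
\beta(S_r)=r\beta(\sigma_r,rH_r),\qquad\int_{\mS^2}h_r\,dv_{\sigma_r}=8\pi r^{-1}\mby(S_r).
\]
The expansion of $g$ in normal coordinates gives $\|\sigma_r-\sigma_0\|_{C^3}=O(r^2)$. By Nirenberg \cite[p.~353]{N}, a metric $\sigma$ close to $\sigma_0$ in $C^{2,\alpha}$ has an isometric embedding $X$ with $\|X-x\|_{C^{2,\alpha}}\le C\|\sigma-\sigma_0\|_{C^{2,\alpha}}$. We thus obtain isometric embeddings $X_r$ of $\sigma_r$ with $\|X_r-x\|_{C^2}=O(r^2)$.

Let $B_0$ be the shape operator of $X_r$, and $B$ that of $S_r$ in $(M,r^{-2}g)$. Both are $I+O(r^2)$, so $h_r=\operatorname{tr}B_0-\operatorname{tr}B=\det B_0-\det B+O(r^4)$. By the Gauss equation, $\det B_0-\det B$ is the sectional curvature of $r^{-2}g$ on the tangent plane of $S_r$. Therefore
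\begin{equation}\label{eq-h}
h_r=r^2\left(\tfrac12R-\phi\right)+O(r^3),\qquad\phi(x)=\Ric(x,x).
\end{equation}

By \eqref{eq-FST} and \eqref{eq-h}, Proposition \ref{prop-main} applies with $t=r$, $\psi=0$ and $\mu=\frac{2\pi}3R$. This proves (a).

If $R=0$, then $\phi$ is a harmonic quadratic polynomial, so $\Delta_0\phi=-6\phi$. Proposition \ref{prop-main} now applies with
\[
t=r^2,\qquad\psi=\frac\phi6,\qquad\mu=\frac{2\pi}{15}|\Ric|^2+\frac\pi{15}\Delta_gR .
\]
The mean of $x_ix_jx_kx_l$ over $\mS^2$ is $\frac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, whence
\[
\int_{\mS^2}|\nabla_0\psi|^2\dvo=\frac16\int_{\mS^2}\phi^2\dvo=\frac{4\pi}{45}|\Ric|^2 .
\]
So $\kappa=\frac{2\pi}{45}|\Ric|^2+\frac\pi{15}\Delta_gR$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}]
If $R>0$, the limit in (a) is positive. If $R=0$, the scalar curvature has a minimum at $p$, so $\Delta_gR\ge0$. By \eqref{eq-hyp} and \eqref{eq-FST}, $|\Ric|^2$ and $\Delta_gR$ are not both zero, and the limit in (b) is positive. Either way $\beta(S_r)>0$ for small $r$, and Theorem \ref{thm-MTX} applies.
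\end{proof}

\begin{remark}
The threshold $\frac1{90}$ of \cite[Theorem 5.2]{MT} follows in the same way. Suppose $R=0$ and $\Ric\ne0$, and let $b\in\R$. Adding $b|\Ric|^2r^4$ to $rH_r$ leaves $\psi$ unchanged and lowers $\mu$ by $4\pi b|\Ric|^2$. Hence
\[
r^{-4}\beta\left(\sigma_r,\,rH_r+b|\Ric|^2r^4\right)\to\frac34|\Ric|^2\left(\frac1{90}+\frac{\Delta_gR}{60|\Ric|^2}-b\right),
\]
which contains both parts of that theorem.
\end{remark}

\begin{remark}
Part (b) gives the bound $\beta(S_r)\ge Cr^5$ of \cite[Theorem 5.1(b)]{MT}. In the arXiv version of \cite{MT}, Theorems 4.1 and 5.1(a) display a bound of the form $\beta\ge Cr$. That power of $r$ cannot hold, as Theorems \ref{thm-large-limit} and \ref{thm-small-limit} show; one can also see this directly by taking $v=0$ in Lemma \ref{lem-exact}. The correct order is that of the Brown-York mass: $1$ for large surfaces, and $r^3$ or $r^5$ for small spheres according as $R>0$ or $R=0$. The local minimality statements of \cite{MT} are not affected.
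\end{remark}

\section{Examples}\label{sect-examples}

Miao and Tam found functions $H$ arbitrarily close to $2$ for which $(\mS^2,\sigma_0,H)$ has positive Brown-York mass although $F_{\sigma_0,H}$ takes negative values. Proposition \ref{prop-main} produces such functions from any nonconstant $\psi$.

\begin{thm}
Let $\psi\in C^\infty(\mS^2)$ and $0<\mu<\int_{\mS^2}|\nabla_0\psi|^2\dvo$. Put
\[
H_t=2-t\Delta_0\psi-\frac{\mu}{4\pi}t^2 .
\]
For all small $t>0$, we have $\int_{\mS^2}(2-H_t)\dvo>0$ and $\beta(\sigma_0,H_t)<0$.
\end{thm}

\begin{proof}
The integral equals $\mu t^2$, and Proposition \ref{prop-main} applies with $X=x$ and $\kappa<0$.
\end{proof}

The examples of positive mass in \cite[Section 6]{MT} correspond to $t=r^2$, $\psi=\frac16\sum\lambda_ix_i^2$ with $\sum\lambda_i=0$, and $\mu=4\pi(\frac1{30}-\bar b)\sum\lambda_i^2$ with $\frac1{90}<\bar b<\frac1{30}$.

\begin{thebibliography}{99}

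\bibitem{BY} J. D. Brown and J. W. York, Jr., \emph{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D \textbf{47} (1993), 1407--1419.

\bibitem{CWY1} P.-N. Chen, M.-T. Wang and S.-T. Yau, \emph{Evaluating quasilocal energy and solving optimal embedding equation at null infinity}, Comm. Math. Phys. \textbf{308} (2011), 845--863.

\bibitem{CWY2} P.-N. Chen, M.-T. Wang and S.-T. Yau, \emph{Minimizing properties of critical points of quasi-local energy}, Comm. Math. Phys. \textbf{329} (2014); arXiv:1302.5321.

\bibitem{CWY3} P.-N. Chen, M.-T. Wang and S.-T. Yau, \emph{Evaluating small sphere limit of the Wang-Yau quasi-local energy}, Comm. Math. Phys. \textbf{357} (2018); arXiv:1510.00904.

\bibitem{FST} X.-Q. Fan, Y. Shi and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown-York mass}, Comm. Anal. Geom. \textbf{17} (2009); numbering as in arXiv:0711.2552.

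\bibitem{MT} P. Miao and L.-F. Tam, \emph{On second variation of Wang-Yau quasi-local energy}, Ann. Henri Poincar\'e \textbf{15} (2014); numbering as in arXiv:1301.4656.

\bibitem{MTX} P. Miao, L.-F. Tam and N. Xie, \emph{Critical points of Wang-Yau quasi-local energy}, Ann. Henri Poincar\'e \textbf{12} (2011); numbering as in arXiv:1003.5048.

\bibitem{N} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. \textbf{6} (1953), 337--394.

\bibitem{P} S. I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. \textbf{6} (1965), 1408--1411.

\bibitem{SWW} Y. Shi, G. Wang and J. Wu, \emph{On the behavior of quasi-local mass at the infinity along nearly round surfaces}, Ann. Global Anal. Geom. \textbf{36} (2009); numbering as in arXiv:0806.0678.

\bibitem{WY1} M.-T. Wang and S.-T. Yau, \emph{Quasilocal mass in general relativity}, Phys. Rev. Lett. \textbf{102} (2009), 021101.

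\bibitem{WY2} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. \textbf{288} (2009), 919--942.

\end{thebibliography}

\end{document}
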